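\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{{\lambda}}
\def\nl{\operatorname{nl}}
\def\RB{\operatorname{RB}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Nonlinearity of Resilient Boolean Functions]
{Resilient Boolean functions with small spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove a conjecture of Zhang and Xiao on the nonlinearity of resilient Boolean functions. For infinitely many even $n$ we construct $1$-resilient functions in $n$ variables with nonlinearity $2^{n-1}-2^{n/2-1}-O(2^{n/4}\sqrt{\log n/n})$, so even the conjectured order $2^{n/4}$ of the last term is incorrect.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper is about the nonlinearity of resilient Boolean functions in an even number of variables. We regard a Boolean function in $n$ variables as a map $f:\F_2^n\to\{1,-1\}$. Its {\it Walsh coefficients} and its {\it spectral radius} are
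\[
W_f(v)=\sum_{x\in\F_2^n}f(x)(-1)^{v\cdot x}\quad(v\in\F_2^n),\qquad R(f)=\max_{v}|W_f(v)|.
\]
The {\it nonlinearity} of $f$ is its Hamming distance from the first order Reed--Muller code, and it is given by
\begin{equation}\label{relation}
\nl(f)=2^{n-1}-\tfrac12R(f).
\end{equation}
The function $f$ is {\it $k$-resilient} if $W_f(v)=0$ for all $v$ of Hamming weight at most $k$; see \cite{XM}. The $0$-resilient functions are the {\it balanced} ones.

Let $n$ be even. Parseval's identity gives $R(f)\geq 2^{n/2}$, and the functions attaining this bound are called {\it bent}. No Walsh coefficient of a bent function is zero, and one would like to know how much nonlinearity must be given up to obtain the zeros that resiliency requires. Write $\RB(m)$ for the least spectral radius of a balanced function in $m$ variables. By altering a bent function on one subspace of half the dimension, Dobbertin \cite{Dob} proved that $\RB(2m)\leq 2^m+\RB(m)$. He conjectured that equality holds; see \cite{MMR} and \cite{LXW} for work on this question. Schmidt \cite{Sch} proved that $\RB(m)=(1+o(1))2^{m/2}$. For constructions of resilient functions, see \cite{MM}, \cite{ZX}, \cite{WZTZ} and the book \cite{Car}. As far as we know, the best published general result for $k=1$ is the nonlinearity $2^{n-1}-2^{n/2-1}-2^{\lceil n/4\rceil}$ of Zhang and Pasalic \cite{ZP}. In all of these constructions the loss against a bent function is at least of order $2^{n/4}$.

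Our subject is the following conjecture of Zhang and Xiao \cite{ZX}, which says that such a loss cannot be avoided.

\begin{conj}\label{conj1}
Let $n\geq 12$ be even, and let $1\leq k<\lceil n/4\rceil$. Then every $k$-resilient function $f$ in $n$ variables satisfies
\[
\nl(f)\leq 2^{n-1}-2^{n/2-1}-2^{\lfloor n/4\rfloor+k-1}.
\]
\end{conj}

We shall show that Conjecture \ref{conj1} is false for $k=1$, and that no change of the constant in its last term can repair it. For every $\epsilon>0$ and all $n$ in a suitable infinite arithmetic progression, we construct explicit $1$-resilient functions with nonlinearity greater than $2^{n-1}-2^{n/2-1}-\epsilon 2^{n/4}$. Along a sparser sequence of $n$, one can replace $\epsilon$ by $6\sqrt{(\log_2n)/n}$. We do not obtain such a bound for all even $n$, nor for $k\geq 2$.

Feng, Leung and Xiang \cite{FLX} averaged the Walsh coefficients of a power function on $\F_{2^{2t}}$ over the subfield $\F_{2^t}$, against a nonnegative weight of the form $1\pm\chi$, and so found a coefficient larger than $2^t+2^{\lfloor t/2\rfloor}$. In Section 2 we apply this averaging to functions close to a bent function. The resulting inequality explains the term $2^{n/4}$. The construction is carried out in Section 3.

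In what follows $Q=2^m$. If $b$ is a bent function in $2m$ variables, then $b^*=W_b/Q$ is its {\it dual}, which again takes the values $\pm1$. We write $L^\perp$ for the orthogonal complement of a subspace $L$.

\section{A lower bound on the spectral radius}

We begin by recalling two standard identities, whose proofs can be found in \cite{Car}. For a Boolean function $f$ and a subspace $L$, put
\[
M_{f,L}(u)=\sum_{x\in L}f(x)(-1)^{u\cdot x}.
\]
This number depends only on the coset $u+L^\perp$.

\begin{lemma}\label{known}
Let $f,g$ be Boolean functions in $2m$ variables, and let $L$ be a subspace of dimension $m$.

(1) $\sum_{v}W_f(v)W_g(v)=Q^2\sum_xf(x)g(x)$.

(2) $\sum_{v\in u+L^\perp}W_f(v)=Q\,M_{f,L}(u)$ for every $u$.
\end{lemma}

The next result is the averaging argument of \cite[Theorem 2.2]{FLX}, with the dual of a bent function in place of the character in the weight.

\begin{thm}\label{bound}
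Let $b$ be a bent function in $2m$ variables which is constant on a subspace $L$ of dimension $m$. Let $f$ be a Boolean function at Hamming distance $d$ from $b$. Then
\[
R(f)\geq Q-\frac{2d}{Q}+\frac1Q\sum_{u}|M_{f,L}(u)|,
\]
where $u$ runs through representatives of the nonzero cosets of $L^\perp$.
\end{thm}

\begin{proof}
For any $u$, let $\kappa(u)=\sum_{v\in u+L^\perp}b^*(v)W_f(v)$. Clearly $\kappa(0)\leq Q\,R(f)$.

Suppose that $u\notin L^\perp$. Since $M_{b,L}(u)=0$, part (2) of Lemma \ref{known} shows that $b^*$ has sum zero on $u+L^\perp$. Choose $\epsilon_u=\pm1$ with $\epsilon_uM_{f,L}(u)=|M_{f,L}(u)|$. The weight $p(v)=1+\epsilon_ub^*(v)$ is nonnegative, and its sum over $u+L^\perp$ is $Q$. Hence
\begin{equation}\label{average}
Q\,R(f)\geq\sum_{v\in u+L^\perp}b^*(v)W_f(v)p(v)=\kappa(u)+Q\,|M_{f,L}(u)|.
\end{equation}
By part (1) of Lemma \ref{known}, the sum of $\kappa(u)$ over all $Q$ cosets is $Q(Q^2-2d)$. Adding the inequalities for all cosets and dividing by $Q^2$ gives the theorem.
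\end{proof}

\noindent {\bf Remarks.} (1) Suppose that $f$ differs from $b$ on a proportion $\alpha$ of the points of $L$. By Parseval's identity on $L$, we have $\sum_uM_{f,L}(u)^2=4\alpha(1-\alpha)Q^2$, with $u$ as in the theorem. In Dobbertin's construction $\alpha=1/2$, and this is where the term $\sqrt Q=2^{n/4}$ comes from. It is therefore natural to distribute the changes over many subspaces, with $\alpha$ small on each. The difficulty is that the contributions of the different subspaces may add up.

(2) Equality holds in (\ref{average}) exactly when $b^*(v)W_f(v)=R(f)$ on the support of the weight $p$. In Section 3 this holds, up to small errors, for many subspaces at once.

\section{The construction of $1$-resilient functions}

In this section we first reduce the problem to finding a function with enough zero Walsh coefficients, and then we construct such a function. The change of basis at the end of the next proof is a familiar device; see \cite{PJ}.

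\begin{lemma}\label{lift}
Let $f$ be a Boolean function in $2m$ variables. Suppose that the affine span of the zeros of $W_f$ has dimension at least $m$. Then there is a $1$-resilient function $F$ in $n=2m+2$ variables with $\nl(F)=2^{n-1}-R(f)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of zeros of $W_f$, and let $U$ be the subspace parallel to its affine span. As $\dim U\geq m$, there is an invertible matrix $A$ with $U+AU=\F_2^{2m}$. Put $f_0=f$ and $f_1(x)=f(A^{T}x)$, so that $W_{f_1}(u)=W_f(A^{-1}u)$. For $y,z\in\F_2$, define $G(y,z,x)=(-1)^{yz}f_z(x)$. Summing first over $y$, we find
\[
W_G(\alpha,\beta,u)=2(-1)^{\alpha\beta}W_{f_\alpha}(u).
\]
Thus $R(G)=2R(f)$, and $W_G$ vanishes on $\{0\}\times\F_2\times Z$ and on $\{1\}\times\F_2\times AZ$. The affine span of these two sets is $\F_2^n$. So $W_G$ has affinely independent zeros $w_0,w_1,\ldots,w_n$.

Let $B$ be the invertible matrix for which $B^{-T}$ has columns $w_1+w_0,\ldots,w_n+w_0$, and put $F(x)=G(Bx)(-1)^{w_0\cdot Bx}$. Then $W_F(v)=W_G(w_0+B^{-T}v)$. It follows that $F$ is $1$-resilient and that $R(F)=2R(f)$. Now apply (\ref{relation}).
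\end{proof}

\noindent {\bf Remark.} Combined with known results, this lemma already gains a constant factor. Dobbertin's function is obtained from $(-1)^{x\cdot y}$ by replacing its restriction to $y=0$ with an optimal balanced function in $m$ variables. Its spectral radius is at most $Q+\RB(m)$, and its Walsh coefficients vanish on a subspace of dimension $m$. By Lemma \ref{lift} and Schmidt's theorem, there are $1$-resilient functions with nonlinearity at least $2^{n-1}-2^{n/2-1}-(2^{-1/2}+o(1))2^{n/4}$. Hence Conjecture \ref{conj1} fails for all large $n$ divisible by $4$. This argument cannot lower the order $2^{n/4}$, since $\RB(m)\geq 2^{m/2}$.
\vspace{0.1in}

The order is lowered by the following result.

\begin{thm}\label{core}
Let $r\geq 3$, let $D$ be an even integer with $D=2r$ or $D\geq 4r$, and let $m=2^rD-r$. Then there is a Boolean function $f$ in $2m$ variables such that
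\[
R(f)<2^m+2^{(m-r)/2+2},
\]
and the affine span of the zeros of $W_f$ has dimension at least $m$.
\end{thm}

Applying Lemma \ref{lift} to this function, we obtain our main theorem.

\begin{thm}\label{main}
Let $r$ and $D$ be as in Theorem \ref{core}, and let $n=2^{r+1}D-2r+2$. Then there is a $1$-resilient function $F$ in $n$ variables with
\[
\nl(F)>2^{n-1}-2^{n/2-1}-2^{(n-2r+6)/4}.
\]
\end{thm}

\noindent {\bf Remarks.} (1) We have $(n-2r+6)/4\leq\lfloor n/4\rfloor$: if $r=3$, then $4\mid n$, and if $r\geq4$, then the left side is at most $(n-2)/4$. So each of these functions violates Conjecture \ref{conj1}. The smallest has $n=92$. For fixed $r$, the admissible $n$ include an infinite arithmetic progression, on which the last term is $2^{(3-r)/2}\,2^{n/4}$. If $D=2r$, then $n\leq r2^{r+2}$ and $r\leq\log_2n$, so the last term is less than $6\cdot2^{n/4}\sqrt{(\log_2n)/n}$.

(2) Multiplying the function in Theorem \ref{core} by a suitable character makes it balanced. Hence
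\[
\liminf_{m\to\infty}\frac{\RB(2m)-2^m}{2^{m/2}}=0,
\]
whereas equality in Dobbertin's recursion would make this quotient at least $1$ for all $m$.
\vspace{0.1in}

It remains to prove Theorem \ref{core}. We fix the following notation:
\[
\Lambda=\F_2^r,\qquad K=2^r,\qquad \sigma=2^{(m-r)/2+1}.
\]
Put $D_0=D-2r$, and put $D_i=D$ for each nonzero $i\in\Lambda$. Each $D_i$ is even and is either $0$ or at least $2r$, and $\sum_{i\in\Lambda}D_i=m-r$. Let
\[
V=\bigoplus_{i\in\Lambda}(V_{i,0}\oplus V_{i,1}),\qquad V_{i,0}=V_{i,1}=\F_2^{D_i}.
\]
We call the spaces $V_{i,j}$ the {\it blocks}, and we write $x_{i,j}$ for the component of $x\in V$ in $V_{i,j}$. Our function will be defined on $\Lambda\times\Lambda\times V$, which has dimension $2m$. Points of this space are written $(\xi,\mu,x)$, and the arguments of Walsh coefficients are written $(\la,\eta,u)$.

For each $i$, choose a map $q_i:\F_2^{D_i}\to\Lambda$ with $q_i(0)=0$ such that $(-1)^{\la\cdot q_i}$ is bent for every nonzero $\la\in\Lambda$. If $D_i\geq2r$, we may follow \cite{Ny} and compose the multiplication of $\F_{2^{D_i/2}}$ with a linear map onto $\Lambda$. If $D_i=0$, the zero map will do. Let $s_{i,\la}$ be the dual of $(-1)^{\la\cdot q_i}$, and put
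\[
\tau(x)=\sum_{i\in\Lambda}\big(q_i(x_{i,0})+q_i(x_{i,1})\big),\quad x\in V.
\]

\subsection{}
We start from the function
\[
b(\xi,\mu,x)=\begin{cases}(-1)^{\mu\cdot(\xi+\tau(x))},&\text{if }\mu\neq0;\\ (-1)^{\sum_ix_{i,0}\cdot x_{i,1}},&\text{if }\mu=0.\end{cases}
\]
In $W_b(\la,\eta,u)$, the sum over $\xi$ vanishes unless $\mu=\la$. It follows that $b$ is bent, with dual
\begin{equation}\label{dual}
b^*(\la,\eta,u)=\begin{cases}(-1)^{\la\cdot\eta}\prod_is_{i,\la}(u_{i,0})s_{i,\la}(u_{i,1}),&\text{if }\la\neq0;\\ (-1)^{\sum_iu_{i,0}\cdot u_{i,1}},&\text{if }\la=0.\end{cases}
\end{equation}

Next we introduce two families of subspaces of $V$:
\[
L_a=\bigoplus_{i\in\Lambda}V_{i,\,i\cdot a}\quad(a\in\Lambda),\qquad
A_a=\bigoplus_{i:\;i\cdot a=0}(V_{i,0}\oplus V_{i,1})\quad(a\in\Lambda,\ a\neq0).
\]
A nonzero $a$ is orthogonal to exactly $K/2$ elements of $\Lambda$, one of which is $0$. Therefore
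\begin{equation}\label{dims}
\dim L_a=m-r,\qquad \dim A_a=KD-4r=m-3r.
\end{equation}
Note that $b=1$ on $\Lambda\times\{0\}\times L_a$, which is a subspace of dimension $m$.

For $x\in V$, let $\ell(x)$ be the number of $L_a$ containing $x$, and let $h(x)$ be the number of $A_a$ containing $x$. For $1\leq \ell\leq K$, fix a subset $C_\ell$ of $\Lambda$ which has size $\ell$ and contains $0$. Let $C_0$ be empty. We define $f$ by changing the sign of $b$ at the following points, and nowhere else:

\begin{enumerate}
\item[(a)] the points $(\xi,0,x)$ with $\xi+\tau(x)\in C_{\ell(x)}$;
\item[(b)] the points $(\xi,\mu,x)$ with $\mu\neq0$ and $h(x)\geq1$.
\end{enumerate}

\noindent The changes (a) will produce the zeros of $W_f$. The changes (b) will prevent the contributions of the $K$ subspaces in (a) from adding up.

\subsection{}
Consider first the coefficients with $\la=0$. The changes (b) do not affect them, because the sum over $\xi$ vanishes when $\mu\neq0$. We have $b=1$ at the points in (a), and exactly $\ell(x)$ of these points lie over a given $x$. So
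\[
W_f(0,\eta,u)=Q\,b^*(0,\eta,u)-2\sum_{a\in\Lambda}\sum_{x\in L_a}(-1)^{u\cdot x}
=Q\,b^*(0,\eta,u)-\frac{2Q}{K}N(u),
\]
where $N(u)$ is the number of $a\in\Lambda$ with $u\in L_a^\perp$. If $u\in L_a^\perp$, then $u_{i,i\cdot a}=0$ for all $i$, and hence $b^*(0,\eta,u)=1$ by (\ref{dual}). Thus in all cases
\[
W_f(0,\eta,u)=Q\,b^*(0,\eta,u)\left(1-\frac{2N(u)}{K}\right).
\]
Since $0\leq N(u)\leq K$, we get $|W_f(0,\eta,u)|\leq Q$.

Now let $u$ be a nonzero element of a single block $V_{i,j}$ with $i\neq0$. Then $u\in L_a^\perp$ if and only if $i\cdot a\neq j$. Therefore $N(u)=K/2$ and $W_f(0,0,u)=0$. The affine span of the nonzero elements of such a block is the whole block, as $D\geq2$. Hence the affine span of the zeros of $W_f$ has dimension at least $2(K-1)D\geq m$. This proves the second assertion of the theorem.

\subsection{}
From now on we fix $(\la,\eta,u)$ with $\la\neq0$. We abbreviate $W_f(\la,\eta,u)$ and $b^*(\la,\eta,u)$ to $W$ and $b^*$, and we put
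\[
\psi(x)=(-1)^{\la\cdot\tau(x)+u\cdot x},\qquad c_\ell=\sum_{\xi\in C_\ell}(-1)^{\la\cdot\xi}.
\]
Among the changes (b), only those with $\mu=\la$ contribute to $W$. Thus
\begin{equation}\label{exact}
W=Qb^*-2\sum_{x\in V}c_{\ell(x)}\psi(x)-2K(-1)^{\la\cdot\eta}\sum_{x\in V}\min\{h(x),1\}\,\psi(x).
\end{equation}
Replacing $c_{\ell(x)}$ by $\ell(x)$ and $\min\{h(x),1\}$ by $h(x)$, we obtain the main term
\begin{equation}\label{ideal}
W'=Qb^*-2\sum_{a\in\Lambda}\sum_{x\in L_a}\psi(x)-2K(-1)^{\la\cdot\eta}\sum_{a\neq0}\sum_{x\in A_a}\psi(x).
\end{equation}

To evaluate it, write $\epsilon_{i,j}=s_{i,\la}(u_{i,j})$, and define
\[
\omega_a=\prod_{i:\;i\cdot a=1}\epsilon_{i,0}\epsilon_{i,1},\qquad \theta=b^*\prod_{i\in\Lambda}\epsilon_{i,0}.
\]
The map $a\mapsto\omega_a$ is a character of $\Lambda$, and $\theta=\pm1$. The sum of $\psi$ over a direct sum of blocks is a product, in which $V_{i,j}$ contributes the factor $2^{D_i/2}\epsilon_{i,j}$. By (\ref{dual}) and (\ref{dims}), we have
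\begin{align*}
2\sum_{x\in L_a}\psi(x)&=2\cdot2^{(m-r)/2}\prod_{i\in\Lambda}\epsilon_{i,\,i\cdot a}=\sigma b^*\theta\omega_a,\\
2K(-1)^{\la\cdot\eta}\sum_{x\in A_a}\psi(x)&=2^{r+1}\cdot2^{(m-3r)/2}(-1)^{\la\cdot\eta}\prod_{i:\;i\cdot a=0}\epsilon_{i,0}\epsilon_{i,1}=\sigma b^*\omega_a.
\end{align*}
The choice $D_0=D-2r$ was made so that the same constant $\sigma$ appears in both lines. Since $\omega_0=1$, substitution in (\ref{ideal}) gives
\begin{equation}\label{weight}
b^*W'=Q+\sigma-\sigma(1+\theta)\sum_{a\in\Lambda}\omega_a.
\end{equation}

The expression $(1+\theta)\sum_a\omega_a$ is itself a nonnegative weight. It equals $2K$ if $\theta\omega_a=1$ for all $a$, and it equals $0$ otherwise. In other words, $b^*W'$ takes its largest value as soon as one of the $L_a$ makes a positive contribution to it. This is the condition for equality in (\ref{average}), for all $K$ subspaces together. By (\ref{weight}), $b^*W'$ is either $Q+\sigma$ or $Q+\sigma-2K\sigma$. As $K\sigma\leq Q$, we conclude that
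\begin{equation}\label{mainterm}
|W'|\leq Q+\sigma.
\end{equation}

\subsection{}
Finally we estimate $W-W'$. For a set $P$ of blocks, let $V_P$ be the set of those $x\in V$ whose nonzero components are exactly the ones in $P$. The sets $V_P$ partition $V$, and both $\ell(x)$ and $h(x)$ are constant on each of them. The sum of $\psi$ over $V_P$ is the product of the numbers $2^{D_i/2}\epsilon_{i,j}-1$, taken over the blocks in $P$. Hence, if $S$ is any direct sum of blocks, then
\begin{equation}\label{strata}
\sum_{P:\;V_P\subseteq S}\Big|\sum_{x\in V_P}\psi(x)\Big|\leq\prod_{V_{i,j}\subseteq S}(2^{D_i/2}+2).
\end{equation}

Let $a\neq a'$. The space $L_a\cap L_{a'}$ is the sum of the $K/2$ blocks $V_{i,\,i\cdot a}$ with $i\cdot(a+a')=0$, and one of these has $i=0$. If $a$ and $a'$ are nonzero, then $A_a\cap A_{a'}$ is the sum of the $K/2$ blocks $V_{i,j}$ with $i\cdot a=i\cdot a'=0$, and two of these have $i=0$. Put $z=2^{D/2}$. For each of these intersections, the right side of (\ref{strata}) is at most
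\[
T=(2^{D_0/2}+2)(z+2)^{K/2-1}.
\]

Since $0\in C_\ell$ for $\ell\geq1$, we have
\[
|c_\ell-\ell|\leq 2\binom{\ell}{2},\qquad |\min\{h,1\}-h|\leq\binom h2
\]
for all $0\leq\ell\leq K$ and all $h\geq0$. Here $\binom{\ell(x)}2$ counts the pairs $\{a,a'\}$ with $x\in L_a\cap L_{a'}$, and $\binom{h(x)}2$ counts the pairs with $x\in A_a\cap A_{a'}$. We subtract (\ref{ideal}) from (\ref{exact}), split the sums over the sets $V_P$, and apply (\ref{strata}) to each pair. This gives
\[
|W-W'|\leq 4\binom K2T+2K\binom{K-1}2T=K^2(K-1)T.
\]
Now $\sigma=2\cdot2^{D_0/2}z^{K-1}$ and $z\geq K\geq8$. Using $2^{D_0/2}+2\leq3\cdot2^{D_0/2}$ and $(1+2/K)^{K/2}<e$, we find
\[
\frac{|W-W'|}{\sigma}\leq\frac32K^3\left(1+\frac2z\right)^{K/2-1}z^{-K/2}\leq\frac{3e}{2}K^{3-K/2}\leq\frac{3e}{16}<1.
\]
Together with (\ref{mainterm}), this shows that $|W|<Q+2\sigma$ whenever $\la\neq0$. The coefficients with $\la=0$ are at most $Q$ in absolute value. Hence $R(f)<2^m+2^{(m-r)/2+2}$, and Theorem \ref{core} follows.

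\end{document}
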